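\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Minimal tetrahedral curves as bigraded truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Migliore and Nagel proved that a non-trivial S-minimal tetrahedral curve has a
linear minimal free resolution, with explicit Betti numbers, and that among the
tetrahedral curves that are not arithmetically Cohen-Macaulay the S-minimal
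ones are exactly the minimal elements of their even liaison classes.  We give a
short proof of both theorems, over any field.  The ideal of the curve is a
truncation of a bigraded ideal whose rows and columns are free modules over
polynomial rings in two variables.  A bound on the degrees of their bases gives
the resolution as a single mapping cone.  The same bound gives the vanishing of
cohomology that is needed for minimality.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction} \label{intro}

In \cite{MN}, Migliore and Nagel studied the curves in $\PP^3$ defined by the
ideals
\begin{equation} \label{eq-ideal}
I_C = (a,b)^{a_1} \cap (a,c)^{a_2} \cap (a,d)^{a_3} \cap (b,c)^{a_4} \cap
(b,d)^{a_5} \cap (c,d)^{a_6}
\end{equation}
of $R = k[a,b,c,d]$, and named them {\em tetrahedral curves}.  The case
$a_2 = a_5 = 0$ had been treated by Schwartau \cite{Sw}.  One can often lower
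the exponents by undoing a basic double link, and a curve for which this is
impossible is called {\em S-minimal}.  Two theorems about these curves form the
core of \cite{MN}.  The first (\cite{MN}, Theorem 4.2) says that their
resolutions are linear and gives the Betti numbers.  The second (\cite{MN},
Theorem 5.1) identifies S-minimality with minimality in the even liaison class.
The purpose of this note is to give a simpler proof of both.

The original proof has three stages.  The minimal generators are found by an
analysis of monomials in the corners of a rectangle.  They are then made the
vertices of a cell complex, and the criterion of Bayer and Sturmfels \cite{BSt}
is applied, which requires a subcomplex to be acyclic for every multidegree.
Finally, the resolution is compared with that of the Hartshorne-Rao module, by a
theorem of Rao, in order to bound the index of speciality.  We know of no other
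proof in the literature.  Francisco, Migliore and Nagel \cite{FMN} build on the
two theorems to resolve all tetrahedral curves.  Francisco \cite{F} determines
the arithmetically Cohen-Macaulay ones by Alexander duality.  Giang and Hoa
\cite{GH} compute the Hartshorne-Rao module by Takayama's formula and integer
programming, and recover several corollaries of \cite{MN}.

Here all three stages are replaced by one observation.  Let $J$ be the
intersection of the four middle ideals in (\ref{eq-ideal}), and give $a,b$
bidegree $(1,0)$ and $c,d$ bidegree $(0,1)$.  Then $I_C$ is the part of $J$ in
bidegrees $\geq (a_1,a_6)$.  If we fix the degree in $c,d$, then $J$ becomes a
free $k[a,b]$-module with an evident monomial basis, and in the relevant range
S-minimality forces this basis to have degrees less than $a_1$
(Lemma \ref{lem-free}).  Consequently the only resolution we need to know is
that of a power of $(a,b)$.  Using it once for each pair of variables gives the
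first theorem (Theorem \ref{thm-res}).  The second theorem
(Theorem \ref{thm-min}) then follows from the same lemma by comparing the
coefficients of a linear form.  As in \cite{MN}, the last step is the general
minimality criterion of Lazarsfeld and Rao \cite{LR}.  No result of \cite{MN} is
assumed.

Several ingredients have antecedents.  The ideal $J$ occurs in \cite{GH}, where
the Hartshorne-Rao module is described as a quotient of it.  Passing between fat
lines in $\PP^3$ and fat points in $\PP^1 \times \PP^1$ by means of a bigrading
is a known device; see Guardo, Harbourne and Van Tuyl \cite{GHV}.  Eisenbud,
Erman and Schreyer (\cite{EES}, Proposition 1.7) show by mapping cones that all
sufficiently high multigraded truncations have linear resolutions, and
\cite{BCS} and \cite{CH} relate truncations to multigraded regularity.  Our maps
$\delta$ and $\delta'$ come from Beilinson's resolution of the diagonal (cf.\
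\cite{BES}).  These works explain the shape of the argument, but we do not use
their results.


\section{Background} \label{sec-background}

Throughout, $k$ is an arbitrary field and tensor products are taken over $k$.  A
{\em curve} is a closed subscheme of $\PP^3$ of pure dimension one without
embedded points, and ACM stands for arithmetically Cohen-Macaulay.  The ideal
(\ref{eq-ideal}), with integers $a_i \geq 0$, defines a curve unless all $a_i$
vanish.  In that case one speaks of the {\em trivial} tetrahedral curve, which is
counted as ACM.

The Hartshorne-Rao module $M(C) = \bigoplus_{t \in \ZZ} H^1(\cI_C(t))$ of a
curve has finite length, vanishes exactly when $C$ is ACM, and changes only by a
shift within an even liaison class.  A non-ACM curve $C$ is {\em minimal in its
even liaison class} if every curve $D$ in the class has $M(D) \cong M(C)(-h)$
with $h \geq 0$.  We need two standard facts about arbitrary space curves.

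\begin{theorem}[\cite{LR}; see also \cite{migliore}] \label{thm-LR}
\mbox{}
\begin{itemize}
\item[(i)] Let $D$ be a curve, let $F \in I_D$ be a form, and let $G$ be a linear
form not dividing $F$.  Then $G \cdot I_D + (F)$ is the saturated ideal of a
curve $C$, called a basic double link of $D$.  It is evenly linked to $D$, and
$M(C) \cong M(D)(-1)$.
\item[(ii)] Let $C$ be a non-ACM curve and $s$ an integer.  If $I_C$ contains no
non-zero form of degree less than $s$, and $H^2(\cI_C(t)) = 0$ for all
$t \geq s-3$, then $C$ is minimal in its even liaison class.
\end{itemize}
\end{theorem}

Part (ii) is usually written as $s(C) \geq e(C) + 4$.  Its validity over
$\overline{k}$ implies its validity over $k$, because links and cohomology are
compatible with field extension.


\section{S-minimality} \label{sec-smin}

Associate to the ideal (\ref{eq-ideal}) the four monomials
\[
F_a = b^{a_1}c^{a_2}d^{a_3}, \quad F_b = a^{a_1}c^{a_4}d^{a_5}, \quad
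F_c = a^{a_2}b^{a_4}d^{a_6}, \quad F_d = a^{a_3}b^{a_5}c^{a_6}.
\]
For each variable $x$, the monomial $F_x$ generates the ideal of
$R/(x)$ cut out by the three ideals in (\ref{eq-ideal}) that involve $x$.  In
particular, it lies in those three ideals.

\begin{definition} \label{def-smin}
A non-trivial tetrahedral curve $C$ is {\em S-minimal} if none of
$F_a, F_b, F_c, F_d$ belongs to $I_C$.
\end{definition}

This is the notion of \cite{MN}, Definition 3.4.  Indeed, $F_a \in I_C$ means
that $a_1 + a_2 \geq a_4$, $a_1 + a_3 \geq a_5$ and $a_2 + a_3 \geq a_6$.  This
is the system (A) that permits the first reduction of \cite{MN}, and
$F_b, F_c, F_d$ correspond to the systems (B), (C), (D).

After permuting the variables we may assume that $a_6$ is the largest exponent.
The next lemma and its proof come from \cite{MN}, Corollary 3.5; we include the
argument for completeness.

\begin{lemma} \label{lem-ineq}
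If $C$ is S-minimal and $a_6 = \max \{a_i\} > 0$, then
\begin{equation} \label{eq-ineq}
a_1 > \max \{a_2 + a_4, \ a_3 + a_5\} \quad \mbox{and} \quad
a_6 > \max \{a_2 + a_3, \ a_4 + a_5\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $a_6$ is largest, $F_c$ and $F_d$ lie in the last five ideals in
(\ref{eq-ideal}).  So neither lies in $(a,b)^{a_1}$, which is the first
inequality.  Now $a_1$ exceeds $a_2,\ldots,a_5$, hence $F_a$ and $F_b$ lie in the
first five ideals.  So neither lies in $(c,d)^{a_6}$, which is the second
inequality.
\end{proof}


\section{The Resolution as a Mapping Cone} \label{sec-res}

We can now state the first of the two theorems.

\begin{theorem}[\cite{MN}, Theorem 4.2] \label{thm-res}
Let $C$ be an S-minimal tetrahedral curve with $a_6 = \max \{a_i\} > 0$.  Put
$p = a_1$, $q = a_6$ and $N = \sum_{i=2}^5 \binom{a_i+1}{2}$.  Then $I_C$ has the
linear minimal free resolution
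\[
0 \to R^{\beta_3}(-p-q-2) \to R^{\beta_2}(-p-q-1) \to R^{\beta_1}(-p-q) \to
I_C \to 0,
\]
where
\[
\beta_1 = (p+1)(q+1) - N, \quad \beta_2 = 2pq + p + q - 2N, \quad
\beta_3 = pq - N.
\]
\end{theorem}

\begin{notation} \label{not-J}
Keep the hypotheses of the theorem.  Write $R = A \otimes B$ with $A = k[a,b]$
and $B = k[c,d]$, and put
\[
J = (a,c)^{a_2} \cap (a,d)^{a_3} \cap (b,c)^{a_4} \cap (b,d)^{a_5}.
\]
Let $J_{m,n}$ be the space of forms in $J$ of degree $m$ in $a,b$ and of degree
$n$ in $c,d$.  Symbols such as $J_{*,n}$ or $J_{m,\geq q}$ denote the direct sum
over the indicated range.  Intersecting $J$ with $(a,b)^p$ and $(c,d)^q$ just
imposes $m \geq p$ and $n \geq q$, so
\[
I_C = J_{\geq p, \geq q}.
\]
\end{notation}

Everything rests on the following lemma.

\begin{lemma} \label{lem-free}
For $n \geq q-1$, the $A$-module $J_{*,n}$ is free on $n+1$ monomials, whose
degrees in $a,b$ are at most $p-1$ and add up to $N$.

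For $m \geq p-1$, the $B$-module $J_{m,*}$ is free on $m+1$ monomials, whose
degrees in $c,d$ are at most $q-1$ and add up to $N$.
\end{lemma}

\begin{proof}
Let $i + j = n$ with $i,j \geq 0$.  The monomial $a^u b^v c^i d^j$ is in $J$ if
and only if
\[
u \geq u_i := \max \{0, \, a_2 - i, \, a_3 - j\} \quad \mbox{and} \quad
v \geq v_i := \max \{0, \, a_4 - i, \, a_5 - j\}.
\]
Thus the $n+1$ monomials $a^{u_i} b^{v_i} c^i d^j$ are a basis of $J_{*,n}$.  By
(\ref{eq-ineq}) we have $a_2, a_3 \leq p-1$ and $a_4, a_5 \leq q - 1 \leq n$, and
then
\[
u_i + v_i \leq \max \{a_2 + a_4, \ a_3 + a_5, \ a_2 + a_5 - n, \ a_3 + a_4 - n\}
\leq p-1.
\]
Since $a_2 + a_3 \leq n$, the numbers $a_2 - i$ and $a_3 - j$ are never both
positive, and $\sum_i u_i = (1 + \cdots + a_2) + (1 + \cdots + a_3)$.  In the
same way $\sum_i v_i = (1 + \cdots + a_4) + (1 + \cdots + a_5)$.  This proves the
first statement.  The second follows by the exchange $a \leftrightarrow c$,
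$b \leftrightarrow d$, which swaps $p$ with $q$ and $a_3$ with $a_4$, and
preserves (\ref{eq-ineq}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-res}]
On the tensor products below we use the commuting operators
\[
\delta (f \otimes g) = af \otimes bg - bf \otimes ag, \qquad
\delta' (f \otimes g) = cf \otimes dg - df \otimes cg.
\]
For $e \geq 1$, the familiar resolution of the ideal $(a,b)^e = A_{\geq e}$ of
$A$, by the relations between neighbouring monomials, is
\[
0 \to A_{e-1} \otimes A \stackrel{\delta}{\longrightarrow} A_e \otimes A
\to A_{\geq e} \to 0,
\]
where the last map is multiplication.  By Lemma \ref{lem-free}, each $J_{*,n}$
with $n \geq q$ is a direct sum of copies of $A$ generated in degrees $p-e$, for
various $e \geq 1$.  Adding up the corresponding resolutions, over all summands
and all $n \geq q$, we get the exact sequence
\begin{equation} \label{eq-first}
0 \to J_{p-1,\geq q} \otimes A \stackrel{\delta}{\longrightarrow}
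J_{p,\geq q} \otimes A \to I_C \to 0.
\end{equation}
Its maps are $R$-linear if $B$ acts on the first factors and $A$ on the second.

The same argument, applied to $J_{m,*}$ for $m = p-1$ and $m = p$, gives exact
sequences of $B$-modules
\[
0 \to J_{m,q-1} \otimes B \stackrel{\delta'}{\longrightarrow} J_{m,q} \otimes B
\to J_{m,\geq q} \to 0.
\]
Tensoring them with $A$ yields the exact rows of the commutative diagram
\[
\begin{CD}
0 @>>> J_{p-1,q-1} \otimes R @>{\delta'}>> J_{p-1,q} \otimes R @>>>
J_{p-1,\geq q} \otimes A @>>> 0 \\
@. @VV{\delta}V @VV{\delta}V @VV{\delta}V \\
0 @>>> J_{p,q-1} \otimes R @>{\delta'}>> J_{p,q} \otimes R @>>>
J_{p,\geq q} \otimes A @>>> 0.
\end{CD}
\]
By (\ref{eq-first}), the right-hand vertical map is injective with cokernel
$I_C$.  Hence the mapping cone is a free resolution
\begin{equation} \label{eq-res}
0 \to J_{p-1,q-1} \otimes R \xrightarrow{(\delta, -\delta')}
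(J_{p,q-1} \oplus J_{p-1,q}) \otimes R \xrightarrow{\delta' + \delta}
J_{p,q} \otimes R \to I_C \to 0.
\end{equation}
The elements of $J_{p,q}$ have degree $p+q$, and $\delta, \delta'$ are given by
matrices of linear forms.  So this resolution is minimal and has the stated
twists.  Finally, Lemma \ref{lem-free} gives
\[
\dim_k J_{m,n} = (m+1)(n+1) - N \quad \mbox{for } m \geq p-1, \ n \geq q-1,
\]
and the values of $\beta_1, \beta_2, \beta_3$ follow.
\end{proof}

\begin{corollary} \label{cor-acm}
A non-trivial S-minimal tetrahedral curve is not ACM.
\end{corollary}

\begin{proof}
By Lemma \ref{lem-free}, $\beta_3 = \dim_k J_{p-1,q-1} \geq q > 0$.  Thus $R/I_C$
has projective dimension three.
\end{proof}

\begin{example}
For the exponents $(3,1,1,1,1,4)$ we have $p = 3$, $q = 4$ and $N = 4$.  The
$A$-module $J_{*,3}$ has basis $abc^3, c^2d, cd^2, abd^3$, with degrees
$2,0,0,2$ in $a,b$.  Therefore $\beta_3 = \dim_k J_{2,3} = 1+3+3+1 = 8$, and the
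resolution is
\[
0 \to R^{8}(-9) \to R^{23}(-8) \to R^{16}(-7) \to I_C \to 0.
\]
\end{example}


\section{Minimality in the Even Liaison Class} \label{sec-min}

The second theorem can be read off from the left-hand map of (\ref{eq-res}).

\begin{theorem}[\cite{MN}, Theorem 5.1] \label{thm-min}
A non-ACM tetrahedral curve is minimal in its even liaison class if and only if
it is S-minimal.
\end{theorem}

\begin{proof}
Let $C$ be S-minimal.  We may assume that $a_6$ is the largest exponent and use
Notation \ref{not-J}.  Put $s = p+q$.  As $I_C$ is zero in degrees less than $s$,
Theorem \ref{thm-LR}(ii) applies once we know that $H^2(\cI_C(t)) = 0$ for
$t \geq s-3$.  By local duality, this says that $\Ext^1_R(I_C,R)$ vanishes in
degrees $\leq -s-1$.

An element of such a degree is represented by a homogeneous map
\[
\varphi \colon (J_{p,q-1} \oplus J_{p-1,q}) \otimes R \to R
\]
that kills the image of $(\delta, -\delta')$.  The generators of the source have
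degree $s+1$, so $\varphi$ sends them to constants.  In other words, $\varphi$ is
given by linear functionals $\lambda \colon J_{p,q-1} \to k$ and
$\mu \colon J_{p-1,q} \to k$ with
\[
\lambda(af) \, b - \lambda(bf) \, a - \mu(cf) \, d + \mu(df) \, c = 0
\quad \mbox{for all } f \in J_{p-1,q-1}.
\]
All four coefficients must vanish.  But Lemma \ref{lem-free}, with $n = q-1$ and
$m = p-1$, shows that
\[
J_{p,q-1} = a J_{p-1,q-1} + b J_{p-1,q-1} \quad \mbox{and} \quad
J_{p-1,q} = c J_{p-1,q-1} + d J_{p-1,q-1}.
\]
Hence $\varphi = 0$, and $C$ is minimal in its even liaison class.

For the converse we use the reduction of \cite{MN}.  Let $C$ be neither ACM nor
S-minimal, say $F_a \in I_C$.  A monomial of $I_C$ that is not divisible by $a$
is a multiple of $F_a$, so
\[
I_C = a \cdot (I_C : a) + (F_a).
\]
The ideal $I_C : a$ contains $F_a$ and is again of the form (\ref{eq-ideal}), with
$a_i$ replaced by $\max \{a_i - 1, 0\}$ for $i = 1,2,3$.  It is not $R$, because
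$C$ is not a complete intersection.  Thus it defines a curve $D$, and $C$ is a
basic double link of $D$.  By Theorem \ref{thm-LR}(i), $D$ is evenly linked to
$C$ and $M(D) \cong M(C)(1)$.  So $C$ is not minimal in its even liaison class.
\end{proof}


\section{Remarks} \label{sec-remarks}

\begin{remark}
In the monomial bases, (\ref{eq-res}) is the cellular resolution of \cite{MN}, up
to signs.  The monomials of $J_{p,q}$ are the vertices.  A monomial $f$ in
$J_{p-1,q}$ is the edge joining $af$ to $bf$, one in $J_{p,q-1}$ is the edge
joining $cf$ to $df$, and one in $J_{p-1,q-1}$ is the square with vertices
$acf, adf, bcf, bdf$.  The arguments of \cite{MN} that use the explicit
differentials can therefore also start from (\ref{eq-res}).
\end{remark}

\begin{remark}
Monomials were needed only to verify Lemma \ref{lem-free}.  Let $J \subset R$ be
any bihomogeneous ideal and let $p,q \geq 1$.  Suppose that $J_{*,n}$ is
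$A$-free with basis in degrees less than $p$ for all $n \geq q-1$, and that
$J_{m,*}$ is $B$-free with basis in degrees less than $q$ for all $m \geq p-1$.
Then the proofs above show, without change, that (\ref{eq-res}) is a linear
resolution of $I = J \cap (a,b)^p \cap (c,d)^q$ and that $\Ext^1_R(I,R)$ vanishes
in degrees $\leq -p-q-1$.
\end{remark}


\begin{thebibliography}{99}

\bibitem{BSt} D.\ Bayer and B.\ Sturmfels, {\em Cellular resolutions of monomial
modules}, J.\ Reine Angew.\ Math.\ {\bf 502} (1998), 123--140.

\bibitem{BES} C.\ Berkesch, D.\ Erman and G.\ G.\ Smith, {\em Virtual resolutions
for a product of projective spaces}, arXiv:1703.07631.

\bibitem{BCS} J.\ Bruce, L.\ Cranton Heller and M.\ Sayrafi, {\em Characterizing
multigraded regularity and virtual resolutions on products of projective spaces},
arXiv:2110.10705.

\bibitem{CH} M.\ Chardin and R.\ Holanda, {\em Multigraded Tor and local
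cohomology}, arXiv:2211.14357.

\bibitem{EES} D.\ Eisenbud, D.\ Erman and F.-O.\ Schreyer, {\em Tate resolutions
for products of projective spaces}, arXiv:1411.5724.

\bibitem{F} C.\ A.\ Francisco, {\em Tetrahedral curves via graphs and Alexander
duality}, J.\ Pure Appl.\ Algebra {\bf 212} (2008), 364--375.

\bibitem{FMN} C.\ A.\ Francisco, J.\ Migliore and U.\ Nagel, {\em On the
componentwise linearity and the minimal free resolution of a tetrahedral curve},
J.\ Algebra {\bf 299} (2006), 535--569.

\bibitem{GH} D.\ H.\ Giang and L.\ T.\ Hoa, {\em On local cohomology of a
tetrahedral curve}, arXiv:0910.0919.

\bibitem{GHV} E.\ Guardo, B.\ Harbourne and A.\ Van Tuyl, {\em Fat lines in
$\PP^3$: powers versus symbolic powers}, arXiv:1208.5221.

\bibitem{LR} R.\ Lazarsfeld and P.\ Rao, {\em Linkage of general curves of large
degree}, in: Algebraic Geometry -- Open Problems (Ravello, 1982), Lecture Notes
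in Math.\ {\bf 997}, Springer, 1983, 267--289.

\bibitem{migliore} J.\ Migliore, {\em Introduction to Liaison Theory and
Deficiency Modules}, Progress in Mathematics {\bf 165}, Birkh\"auser, 1998.

\bibitem{MN} J.\ Migliore and U.\ Nagel, {\em Tetrahedral curves}, Int.\ Math.\
Res.\ Not.\ 2005, no.\ 15, 899--939; arXiv:math/0407298.

\bibitem{Sw} P.\ Schwartau, {\em Liaison addition and monomial ideals}, Ph.D.\
thesis, Brandeis University, 1982.

\end{thebibliography}

\end{document}
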